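\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\def\re{\textnormal{Re}\,}
\def\im{\textnormal{Im}\,}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\dd{{\textnormal d}}
\def\ii{{\textnormal i}}
\def\ind{{\mathbb I}}
\def\mm{{\mathcal M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Exponential functionals of meromorphic L\'evy processes\\ with a complex killing rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hackmann and Kuznetsov wrote the Mellin transform of the exponential functional of a meromorphic L\'evy process, killed at rate $q>0$, as a product of gamma functions over the roots of $\psi(z)=q$, where $\psi$ is the Laplace exponent. Pricing Asian options requires this formula for complex $q$, and they left its validity open. We settle this question. When the factors are collected into blocks that do not depend on $q$, the formula holds for every meromorphic process and every $q\in\C\setminus(-\infty,0]$. Without grouping it can fail: it holds precisely when the Nevanlinna proximity function of $\psi$ satisfies $m(r,q)=o(r)$. This is so outside a set of zero logarithmic capacity, and it is so for all $q$ if the poles of $\psi$ grow at least like $\ln n$. The rate $\ln n$ is optimal.
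\end{abstract}

\section{Introduction}

Suppose that a stock has price $S_0e^{X_t}$, where $X$ is a L\'evy process with Laplace exponent $\psi(z)=\ln\E[e^{zX_1}]$. Up to scaling and discounting, an arithmetic Asian option on this stock is worth $\E[(Z_t-K)^+]$, where $Z_t:=\int_0^te^{X_u}\dd u$. The law of $Z_t$ is rarely available. The problem becomes more tractable when $t$ is replaced by an independent exponential time of rate $q>0$. The resulting random variable is the {\it exponential functional} $I_q$, and its Mellin transform is
\begin{equation}\label{Laplace}
\E[I_q^{s-1}]=q\int_0^\infty e^{-qt}\,\E[Z_t^{s-1}]\,\dd t .
\end{equation}
One returns to a fixed maturity by integrating over a vertical line in the $q$-plane. A formula for \eqref{Laplace} must therefore be known for non-real $q$ before it can be used in this way.

For hyper-exponential jumps, \eqref{Laplace} is a finite product of gamma functions, indexed by the poles of $\psi$ and the roots of $\psi(z)=q$. This is due to Cai and Kou \cite{CK}; see \cite{Ku12} for jumps of rational transform. Hackmann and Kuznetsov \cite{HK} treated the {\it meromorphic} processes of \cite{KKP}, whose L\'evy density is
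\begin{equation}\label{density}
\ind_{\{x>0\}}\sum_{n\ge1}a_n\rho_ne^{-\rho_nx}+\ind_{\{x<0\}}\sum_{n\ge1}\hat a_n\hat\rho_ne^{\hat\rho_nx}.
\end{equation}
Here all parameters are positive, and $\rho_n$, $\hat\rho_n$ increase strictly to infinity. Their main theorem represents $I_q$ through infinitely many beta variables or, equivalently, \eqref{Laplace} as an infinite product of gamma functions. The product converges because for $q>0$ the roots interlace with the poles. For complex $q$ there is no interlacing. The pricing algorithm of \cite{HK} does use complex $q$, and its justification is stated there as an open problem (section 4.2).

Much has been learned since then; see the survey \cite{MSsurvey}. Patie and Savov \cite{PS} computed \eqref{Laplace} for every L\'evy process in terms of Bernstein-gamma functions of its Wiener-Hopf factors. The bivariate Bernstein-gamma functions of \cite{BS,MS} are analytic in $\re q>0$. For completely monotone jumps, Kwa\'snicki \cite{Kw}, building on Rogers \cite{Ro}, proved that the Wiener-Hopf factors at a positive spatial argument are complete Bernstein functions of $q$, so that they extend to
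\[
\Omega:=\C\setminus(-\infty,0].
\]
These results make an analytic continuation natural, but they do not say whether it is given by the product over the roots. The complex roots were computed numerically for beta-processes in \cite{Ku10}, and expanded for large $|q|$ for hyper-exponential processes in \cite{Ha}.

We determine exactly when the product formula of \cite{HK} holds for $q\in\Omega$. Theorem \ref{thm_grouped} shows that it always holds if the factors are suitably grouped. Theorem \ref{thm_criterion} shows that the grouping can be dropped if and only if
\begin{equation}\label{def_m}
m(r,q):=\frac1{2\pi}\int_{-\pi}^{\pi}\ln^+\frac1{|\psi(re^{\ii\varphi})-q|}\,\dd\varphi
\end{equation}
is $o(r)$ as $r\to\infty$. It also gives absolute convergence on all of $\Omega$, with an error bound, under the condition
\begin{equation}\label{growth}
\ln n=O\big(\min(\rho_n,\hat\rho_n)\big),
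\end{equation}
which covers the beta, theta and hypergeometric families. For an arbitrary meromorphic process the exceptional values of $q$ form a set of capacity zero (Theorem \ref{thm_polar}). This set can nevertheless be dense, and no weaker lower bound on the poles can replace \eqref{growth} (Theorem \ref{thm_example} and Corollary \ref{cor_sharp}).

Section \ref{sec_roots} deals with series over the complex roots, and section \ref{sec_main} applies them to the exponential functional. The exceptional set is the subject of section \ref{sec_exc}. We return to Asian options in section \ref{sec_Asian}.

\section{Infinite series over the roots of $\psi(z)=q$}\label{sec_roots}

We begin with some facts from \cite{KKP}, which are also listed in \cite[section 3]{HK}. A meromorphic process has $\psi(z)=zF(z)$, where
\[
F(z)=\mu+\frac{\sigma^2z}2+\sum_{n\ge1}\frac{a_nz}{\rho_n(\rho_n-z)}+\sum_{n\ge1}\frac{\hat a_nz}{\hat\rho_n(\hat\rho_n+z)} .
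\]
For $q>0$ the roots of $\psi(z)=q$ are real and simple. They are denoted by $\zeta_n$ and $-\hat\zeta_n$, they satisfy $0<\zeta_1<\rho_1<\zeta_2<\cdots$ and $0<\hat\zeta_1<\hat\rho_1<\hat\zeta_2<\cdots$, and
\begin{equation}\label{WH}
1-\frac{\psi(z)}q=\prod_{n\ge1}\frac{1-z/\zeta_n}{1-z/\rho_n}\times\prod_{n\ge1}\frac{1+z/\hat\zeta_n}{1+z/\hat\rho_n}.
\end{equation}
The function $F$ maps the upper half-plane into itself. Hence $F'>0$ between its poles, and its zeros are real and simple, one between each two neighbouring poles. For $n\ge2$ we write $\nu_n$ for the zero in $(\rho_{n-1},\rho_n)$ and $-\hat\nu_n$ for the zero in $(-\hat\rho_n,-\hat\rho_{n-1})$.

For non-real $q$ there are no real roots. We let $\zeta_n=\zeta_n(q)$ be the roots on the same side of the real axis as $q$, and $-\hat\zeta_n$ the remaining ones. Both families are listed with multiplicity, in order of non-decreasing modulus. Thus $\zeta_n,\hat\zeta_n\in\Omega$ for all $q\in\Omega$. We use principal branches and put
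\[
\theta_n:=|\arg\zeta_n|,\qquad\hat\theta_n:=|\arg\hat\zeta_n|.
\]
Replacing $X$ by $-X$ exchanges the quantities with and without hats, so every statement below has a version with hats. The letters $C,c$ denote positive constants that may change from line to line.

Call a function $f$ {\it admissible} if it is analytic in a region $\{|z|>R,\ |\arg z|<3\pi/4\}$ and satisfies $f(z)=\kappa/z+O(|z|^{-2})$ there, for some $\kappa\in\C$. By Cauchy's estimates this expansion can be differentiated in $\re z\ge0$. We shall study the series
\begin{equation}\label{series}
\sum_n\big(f(\zeta_n)-f(\rho_n)\big),
\end{equation}
from which finitely many initial terms are always omitted. All our upper bounds depend on $f$ only through $R$ and bounds for $|\kappa|$ and the $O$-term.

\begin{proposition}\label{prop_blocks}
There are infinitely many roots $\zeta_n$, and $\sum\theta_n$ converges uniformly on compact subsets of $\Omega$. There are integers $N_k\uparrow\infty$, depending only on $\psi$, such that for every admissible $f$ the series
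\[
\sum_k\Big|\sum_{N_k<n\le N_{k+1}}\big(f(\zeta_n)-f(\rho_n)\big)\Big|
\]
converges uniformly on compact subsets of $\Omega$.
\end{proposition}

The proof requires two lemmas. The first produces circles on which $-1/\psi$ is close to a non-negative constant. It is in the spirit of the estimates of Keldysh and Ostrovskii for sums of simple fractions \cite[Chapter 5]{GO}.

\begin{lemma}\label{lem_circles}
There are radii $r_k\in(2^k,2^{k+1})$, a bounded sequence $d_k\ge0$ and a summable sequence $\varepsilon_k>0$ such that, for large $k$, the function $h_k:=-1/\psi-d_k$ satisfies
\[
|h_k(z)|\le\varepsilon_k\ \text{ if }|z|\in\{r_k,r_{k+1}\},\qquad
|h_k(z)|\le\varepsilon_k\frac{|z|}{|\im z|}\ \text{ if }r_k\le|z|\le r_{k+1}.
\]
\end{lemma}

\begin{proof}
We use a classical weak type inequality \cite[Chapters I and III]{Ga}. Let $H(z)=\sum b_j/(x_j-z)$ be a finite sum with real $b_j,x_j$, and let $H^*(x)$ be the supremum of $|H|$ over non-real $z$ with $|\re z-x|\le|\im z|$. Then
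\begin{equation}\label{weak}
\textnormal{Leb}\{x\in\R:H^*(x)>\lambda\}\le C\lambda^{-1}\sum|b_j|.
\end{equation}
(It is enough to consider $b_j>0$. The harmonic measure of $\R\setminus[-\lambda,\lambda]$ at $H(z)$ is then the Poisson integral of a measure of mass $2\sum b_j/\lambda$, and it exceeds $1/2$ where $|H|>\lambda$. So \eqref{weak} follows from the Hardy-Littlewood theorem.)

The function $-1/F$ maps the upper half-plane into itself. Dividing its Nevanlinna representation by $z$ gives
\[
-\frac1{\psi(z)}=d+O(1/|z|)+\sum_\nu\frac{w_\nu\,\nu}{\nu-z},\qquad z\to\infty,
\]
where $\nu$ runs over the points $\nu_n$, $-\hat\nu_n$, and $d\ge0$, $w_\nu>0$, $\sum w_\nu<\infty$. The $O$-term is a rational function, coming from the constant term and from the zero of $F$ in $(-\hat\rho_1,\rho_1)$. Put
\[
\delta_k:=2^{-k}+\sum_\nu w_\nu\min\big(|\nu|2^{-k},2^k/|\nu|\big),\qquad d_k:=d+\sum_{|\nu|>2^{k+3}}w_\nu .
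\]
Then $\sum\delta_k<\infty$, $\delta_{k+1}\le2\delta_k$ and $|d_{k+1}-d_k|\le C\delta_k$. For $2^k\le|z|\le2^{k+2}$ we have
\[
h_k(z)=H_k(z)+O(\delta_k),\qquad H_k(z):=\sum_{2^{k-1}\le|\nu|\le2^{k+3}}\frac{w_\nu\,\nu}{\nu-z}.
\]
The moduli of the numerators in $H_k$ add up to at most $C2^k\delta_k$. This gives the second bound with $\varepsilon_k=C\delta_k$. By \eqref{weak}, with $\lambda$ a large multiple of $\delta_k$, there is $r_k\in(2^k,2^{k+1})$ such that $H_k^*(\pm r_k)\le C\delta_k$. The cones at $\pm r_k$ cover the circle $|z|=r_k$, so $|h_k|\le C\delta_k$ there. Since $h_k-h_{k+1}=d_{k+1}-d_k$, the same holds on $|z|=r_{k+1}$.
\end{proof}

Define $N_k:=\max\{n:\nu_n<r_k\}$, $\hat N_k:=\max\{n:\hat\nu_n<r_k\}$ and
\[
Q_k:=\{r_k<|z|<r_{k+1},\ \re z>0\},\qquad
\Omega_k:=\{q\in\Omega:\textnormal{dist}(1/q,(-\infty,0])>2\varepsilon_k\}.
\]
A compact subset of $\Omega$ lies in $\Omega_k$ for all large $k$. The zeros of
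\begin{equation}\label{def_G}
G_k(z):=1+\frac{h_k(z)}{d_k+1/q}=\frac{1/q-1/\psi(z)}{d_k+1/q}
\end{equation}
are the roots of $\psi(z)=q$, and its poles are the zeros of $\psi$. For $q\in\Omega_k$, Lemma \ref{lem_circles} gives $|G_k-1|\le1/2$ on the boundaries of $Q_k$ and $-Q_k$.

\begin{lemma}\label{lem_count}
Let $k$ be large and $q\in\Omega_k$. Then $|\zeta_n|<r_k$ exactly for $n\le N_k$, and the roots in $Q_k$ are exactly the $\zeta_n$ with $N_k<n\le N_{k+1}$. If $\Phi$ is analytic on $\C\times\Omega$, then $\prod_{n\le N_k}\Phi(s,\zeta_n(q))$ is analytic on $\C\times\Omega_k$.
\end{lemma}

\begin{proof}
First let $q>0$. On $(\nu_n,\zeta_n]$ we have $0<\psi\le q$, hence $G_k\le0$. So this interval contains neither $r_k$ nor $r_{k+1}$, and the first assertion follows. Its version with hats follows in the same way.

At a real root, $\psi'(z)=q/z+zF'(z)$ has the sign of $z$. Thus, when $q$ leaves the positive axis, the positive roots move to the same side of $\R$ as $q$, and the negative roots move to the opposite side. Each of the sets $\Omega_k\cap\{\pm\im q>0\}$ is connected. As $q$ varies in one of them, the roots in $|z|<r_{k+1}$ move continuously, and they meet neither $\R$ nor the boundaries of $\pm Q_k$. This proves the first assertion for all $q\in\Omega_k$.

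It also shows that, locally in $q$, the roots $\zeta_1,\dots,\zeta_{N_k}$ are separated from all other roots by fixed small circles in $\Omega$. The power sums $\sum_{n\le N_k}\Phi(s,\zeta_n)^j$ are integrals over these circles, so they are analytic. By Newton's identities the product is analytic too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_blocks}]
For $f$ analytic near $\overline{Q}_k$, the residue theorem and integration by parts give
\begin{equation}\label{contour}
\sum_{N_k<n\le N_{k+1}}\big(f(\zeta_n)-f(\nu_n)\big)=-\frac1{2\pi\ii}\oint_{\partial Q_k}f'(z)\ln G_k(z)\,\dd z .
\end{equation}
For $q$ in a compact set, $|\ln G_k|\le C\varepsilon_k$ on the contour. Take $f(z)=\ln z$ and pass to imaginary parts. All $\arg\zeta_n$ have the same sign, so $\sum_{N_k<n\le N_{k+1}}\theta_n\le C\varepsilon_k$. For admissible $f$ the expression \eqref{contour} is $O(2^{-k}\varepsilon_k)$. It remains to note that $\sum_{n>N}|f(\nu_n)-f(\rho_n)|\le\int_{\rho_N}^\infty|f'(x)|\dd x\le C/\rho_N$.
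\end{proof}

Next we look inside the blocks. Write $m=m_++m_-$, where $m_+$ is the part of the integral \eqref{def_m} over $|\varphi|<\pi/2$. In statements with hats, $m_-$ replaces $m_+$.

\begin{proposition}\label{prop_criterion}
Fix $q\in\Omega$ and an admissible $f$.
\begin{itemize}
\item[(i)] If $m_+(r,q)=o(r)$, then \eqref{series} converges. The converse holds if $\kappa\ne0$.
\item[(ii)] Suppose that $\kappa\ne0$ and that the partial sums of \eqref{series} are bounded after some permutation of the $\zeta_n$. Then $m_+(r,q)=O(r)$, and for this permutation the partial sums are bounded for every admissible function.
\end{itemize}
\end{proposition}

\begin{proof}
For large $n$ we have $|f(\zeta_n)-f(|\zeta_n|)|\le C\theta_n/|\zeta_n|$. Thus replacing $\zeta_n$ by $|\zeta_n|$ and $\rho_n$ by $\nu_n$ changes \eqref{series} by an absolutely convergent series. Fix a large $k$ and put $T_0=\ln r_k$, $T=\ln r_{k+1}$ and $p=N_{k+1}-N_k$. For $1\le i\le p$ let $x_i=\ln|\zeta_{N_k+i}|$ and $y_i=\ln\nu_{N_k+i}$. For $0\le j\le p$ and $T_0\le t\le T$ define
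\[
P_j(t):=\sum_{i\le j}\big[(t-y_i)^+-(t-x_i)^+\big],\qquad S_j:=P_j(T)=\sum_{i\le j}(x_i-y_i).
\]
Constants below do not depend on $k$.

Apply the argument principle to $G_k$ in $Q_k\cap\{|z|<e^t\}$. Off the outer arc we have $|G_k-1|\le1/2$ on the boundary. By the Cauchy-Riemann equations, for all but finitely many $t$,
\[
P_p'(t)=-\frac{\dd}{\dd t}\,\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\ln|G_k(e^{t+\ii\varphi})|\,\dd\varphi+O(1).
\]
The integral is continuous in $t$ and is $O(1)$ at $T_0$. Lemma \ref{lem_circles} gives $\ln^+|G_k|\le\ln(1+1/|\sin\varphi|)$, which is integrable. From $1/G_k=(1+qd_k)(1+q/(\psi-q))$ we get $\ln^+|1/G_k|=\ln^+|\psi-q|^{-1}+O(1)$. Therefore
\begin{equation}\label{Jensen}
P_p(t)=m_+(e^t,q)+O(1).
\end{equation}

Since the $x_i$ are non-decreasing,
\[
\sum_{i\le j}x_i=\max_{T_0\le t\le T}\Big(jt-\sum_{i\le p}(t-x_i)^+\Big),\qquad
\sum_{i\le j}(t-x_i)^+=\max_{0\le l\le j}\Big(lt-\sum_{i\le l}x_i\Big),
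\]
and likewise for the $y_i$. By the first identity each $S_j$ lies between $\min P_p$ and $\max P_p$. By the second, each $P_j(t)$ lies between $\min_lS_l$ and $\max_lS_l$. With $\Delta_k:=\sup\{m_+(r,q):r_k\le r\le r_{k+1}\}$, formula \eqref{Jensen} now gives
\[
-C\le P_j(t)\le\Delta_k+C,\qquad\max_jS_j\ge\Delta_k-C .
\]
Let $v(t)=f(e^t)$. Taylor's formula at $T$ yields
\[
R_j:=\sum_{i\le j}\big(v(y_i)-v(x_i)\big)=-v'(T)S_j+\int_{T_0}^Tv''(t)P_j(t)\,\dd t .
\]
Both $-v'(t)$ and $v''(t)$ are $\kappa e^{-t}+O(e^{-2t})$. If $\kappa\ne0$ we normalize $f$ so that $\kappa=1$. We obtain
\begin{equation}\label{two_sided}
\max_j|R_j|\le C2^{-k}(\Delta_k+1),\qquad\text{and, if }\kappa=1,\quad\max_j\re R_j\ge2^{-k}(c\Delta_k-C).
\end{equation}
The series of complete blocks converges by Proposition \ref{prop_blocks}, so (i) follows.

For (ii), redefine $f$ on a bounded part of $[0,\infty)$ so that it is smooth and $\re f'(x)\le-c(1+x)^{-2}$ for all $x\ge0$. The permutation adds to the partial sum $\sum_{n\le N}(f(\rho_n)-f(|\zeta_n|))$ a quantity
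\[
D_N(f)=\sum_{n\le N}\big(f(|\zeta_n|)-f(|\zeta_{i_n}|)\big),\qquad i_1<\dots<i_N .
\]
As $i_n\ge n$, we have $\re D_N(f)\ge0$. So the real parts of these unpermuted sums are bounded above, and \eqref{two_sided} gives $\Delta_k=O(2^k)$. By \eqref{two_sided} again, the unpermuted sums are bounded for every admissible $\tilde f$. In particular $D_N(f)$ is bounded. After a smooth extension of $\tilde f$ to $[0,\infty)$ we have $|\tilde f'|\le-C\re f'$, so $|D_N(\tilde f)|\le C\re D_N(f)$ is bounded as well.
\end{proof}

\begin{proposition}\label{prop_abs}
Suppose that $\lambda_N:=\sup_{n\ge N}(\ln n)/\rho_n$ is finite, and let $f$ be admissible. Then, uniformly on compact subsets of $\Omega$,
\[
\sum_{n>N}|f(\zeta_n)-f(\rho_n)|=o(\lambda_N),\qquad N\to\infty .
\]
\end{proposition}

We first record an identity that will also be needed in section \ref{sec_exc}.

\begin{lemma}\label{lem_Blaschke}
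Let $\im q>0$. Put $B(z):=\prod_{n\ge1}(1-z/\zeta_n)/(1-z/\overline{\zeta_n})$, and define $\hat B$ in the same way from the $\hat\zeta_n$. Then
\begin{equation}\label{Blaschke}
\frac{1-\psi(z)/q}{1-\psi(z)/\bar q}=B(z)\hat B(-z).
\end{equation}
\end{lemma}

\begin{proof}
These Blaschke products converge absolutely because $\sum(\theta_n+\hat\theta_n)<\infty$. For fixed $z$ the functions $w\mapsto\ln(1\pm z/w)$ are admissible. By Proposition \ref{prop_blocks} and Lemma \ref{lem_count}, the products in \eqref{WH}, understood as limits along $N_k$ and $\hat N_k$, are analytic in $q\in\Omega$. So \eqref{WH} holds in this sense on $\Omega$. Divide it by the same identity for $\bar q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_abs}]
For $q>0$ interlacing gives the bound $C/\rho_N=o(\lambda_N)$. By symmetry we may assume $\im q>0$. Constants will be uniform for $q$ in a compact subset of $\Omega$.

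Let $n_\rho(x)$ and $n_\zeta(x)$ count the $\rho_n$ and the $|\zeta_n|$ smaller than $x$. The angle $\arg(q-\psi(x))\in(0,\pi)$ tends to $\pi$ on the left of each $\rho_n$ and to $0$ on the right. Hence $\arg(q-\psi(x))+\pi n_\rho(x)$ extends continuously to $x\ge0$. Comparing the continuous arguments of the two sides of \eqref{Blaschke} on this half-line, we find
\begin{equation}\label{balayage}
\Big|\pi n_\rho(x)-\sum_n\arg(1-x/\zeta_n)\Big|\le\pi+\sum_n\hat\theta_n\le C .
\end{equation}
For $t>0$ and $0<\theta<\pi$ we have $0\le\arg(1-e^{-t-\ii\theta})\le\min(\pi/2,\theta/t)$. Put $t_n=\ln(x/|\zeta_n|)$. Apply this inequality directly if $t_n<0$, and after writing $1-x/\zeta_n=(-x/\zeta_n)(1-\zeta_n/x)$ if $t_n>0$. In both cases
\[
\big|\arg(1-x/\zeta_n)-\pi\ind_{\{t_n>0\}}\big|\le\theta_n+\min(\pi/2,\theta_n/|t_n|).
\]
Together with \eqref{balayage} this gives, for almost every $x$,
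\[
|n_\rho(x)-n_\zeta(x)|\le C+\sum_{n:\,|t_n|\le1}\min(1,\theta_n/|t_n|).
\]
By Lemma \ref{lem_count}, $|\zeta_n|\ge\nu_n/4\ge\rho_{n-1}/4$ for large $n$. Set $x_0=\rho_N/4$. The sequences $|\zeta_n|$ and $\rho_n$ are monotone, and $\int_0^1\min(1,\theta_n/t)\dd t\le n^{-2}+2\theta_n\ln n$. Hence
\[
\sum_{n>N}\Big|\frac1{|\zeta_n|}-\frac1{\rho_n}\Big|\le\int_{x_0}^\infty\frac{|n_\rho(x)-n_\zeta(x)|}{x^2}\,\dd x
\le\frac C{\rho_N}+C\sum_{|\zeta_n|\ge x_0/e}\theta_n\frac{\ln n}{|\zeta_n|}.
\]
In the last sum $(\ln n)/|\zeta_n|\le C\lambda_N$, both for $n\le N$ and for $n>N$. The tails of $\sum\theta_n$ tend to zero uniformly, so the right-hand side is $o(\lambda_N)$. Finally,
\[
|f(\zeta_n)-f(\rho_n)|\le C\frac{\theta_n}{|\zeta_n|}+C\Big|\frac1{|\zeta_n|}-\frac1{\rho_n}\Big| ,
\]
and the first terms on the right, summed over $n>N$, contribute $O(1/\rho_N)$.
\end{proof}

\section{Exponential functional with a complex killing rate}\label{sec_main}

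Let us recall the formula to be extended. Put $\hat\rho_0=0$ and
\begin{align*}
A_n&:=\frac{\Gamma(\rho_n)\Gamma(\zeta_n+1-s)}{\Gamma(\zeta_n)\Gamma(\rho_n+1-s)}\Big(\frac{\zeta_n}{\rho_n}\Big)^{s-1},\qquad
\hat A_n:=\frac{\Gamma(\hat\zeta_n+1)\Gamma(\hat\rho_{n-1}+s)}{\Gamma(\hat\rho_{n-1}+1)\Gamma(\hat\zeta_n+s)}\Big(\frac{\hat\zeta_n+1}{\hat\rho_{n-1}+1}\Big)^{s-1},\\
L_n&:=\ln(1+1/\hat\rho_n)-\ln(1+1/\hat\zeta_n).
\end{align*}
Hackmann and Kuznetsov \cite[Theorem 2]{HK} proved that for $q>0$ and $0<\re s<1+\zeta_1(q)$, the transform $\mm(s,q)=\E[I_q^{s-1}]$ is finite and
\begin{equation}\label{HK}
\mm(s,q)=q^{1-s}\exp\Big((s-1)\sum_{n\ge1}L_n\Big)\prod_{n\ge1}A_n\hat A_n .
\end{equation}
All the factors make sense for $q\in\Omega$. As usual, a product is called convergent if, after finitely many factors are removed, it has a finite non-zero limit. We introduce the truncations
\[
\mm_{N,\hat N}(s,q):=q^{1-s}\prod_{n\le N}A_n\prod_{n\le\hat N}e^{(s-1)L_n}\hat A_n .
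\]
The following two theorems are our main results.

\begin{theorem}\label{thm_grouped}
For every meromorphic process, $\mm(s,q)$ extends to a meromorphic function on $\C\times\Omega$, and
\[
\mm_{N_k,\hat N_k}(s,q)/\mm(s,q)\to1,\qquad k\to\infty,
\]
uniformly on compact subsets of $\C\times\Omega$. The integers $N_k,\hat N_k$ depend only on the process. For $\re q>0$ and $0<\re s<1+\zeta_1(\re q)$, the integral in \eqref{Laplace} converges absolutely and the right-hand side of \eqref{Laplace} equals $\mm(s,q)$.
\end{theorem}

\begin{proof}
By Stirling's formula,
\[
f_a(z):=\ln\Gamma(z+a)-\ln\Gamma(z)-a\ln z=\frac{a(a-1)}{2z}+O(|z|^{-2})
\]
is admissible, uniformly for $a$ in compact sets. So are $f_a(z+1)$ and $\ln(1+1/z)$. For large $n$,
\begin{equation}\label{logs}
\ln A_n=f_{1-s}(\zeta_n)-f_{1-s}(\rho_n),\qquad\ln\hat A_n=f_{s-1}(\hat\rho_{n-1}+1)-f_{s-1}(\hat\zeta_n+1).
\end{equation}
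Replacing $\hat\rho_{n-1}$ by $\hat\rho_n$ changes $\sum\ln\hat A_n$ by an absolutely convergent telescoping series, whose tail over $n>N$ is $O(1/\hat\rho_N)$. Up to this change and up to sign, $\sum\ln A_n$, $\sum\ln\hat A_n$ and $\sum L_n$ are of the form \eqref{series}.

On a relatively compact open subset of $\C\times\Omega$, the function $\mm_{N_k,\hat N_k}$ is meromorphic for large $k$ by Lemma \ref{lem_count}. The quotient of two consecutive such functions is the exponential of a sum over blocks. These sums are analytic by \eqref{contour}, and they form a uniformly convergent series by Proposition \ref{prop_blocks}. This gives a meromorphic limit, which coincides with \eqref{HK} for $q>0$.

The set $\{\re q>0,\ 0<\re s<1+\zeta_1(\re q)\}$ is open and connected. The integrand in \eqref{Laplace} is dominated by its value at $(\re s,\re q)$, so the integral converges absolutely and is analytic on this set. The right-hand side of \eqref{Laplace} agrees with $\mm$ for real $q$, hence everywhere in the set.
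\end{proof}

\begin{theorem}\label{thm_criterion}
Consider any meromorphic process.
\begin{itemize}
\item[(i)] Let $q\in\Omega$ and $s\in\C\setminus\{0,1\}$. The series and the product in \eqref{HK} both converge if and only if $m(r,q)=o(r)$. In this case \eqref{HK} holds as an identity of meromorphic functions of $s$.
\item[(ii)] Let $q\in\Omega$ and $s\in\C\setminus\{0,1\}$. If $\limsup_{r\to\infty}m(r,q)/r=\infty$, then no reordering of the $\zeta_n$ and of the $\hat\zeta_n$ makes both of them converge.
\item[(iii)] Under \eqref{growth} both converge absolutely, and \eqref{HK} holds, for all $q\in\Omega$. Uniformly on compact subsets of $\C\times\Omega$,
\[
\frac{\mm_{N,N}(s,q)}{\mm(s,q)}=1+o\Big(\sup_{n\ge N}\frac{\ln n}{\min(\rho_n,\hat\rho_n)}\Big),\qquad N\to\infty .
\]
\end{itemize}
\end{theorem}

\begin{proof}
The quantities \eqref{logs} tend to zero, so the product converges if and only if $\sum(\ln A_n+\ln\hat A_n)$ does. The function $\ln(1+1/z)$ has $\kappa=1$, and $f_{1-s}$ has $\kappa=s(s-1)/2$.

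By Proposition \ref{prop_criterion}(i), $\sum L_n$ converges if and only if $m_-=o(r)$, and then $\sum\ln\hat A_n$ converges too. For $s\ne0,1$, the series $\sum\ln A_n$ converges if and only if $m_+=o(r)$. This proves the equivalence in (i). If $m=o(r)$, the three series converge separately for every $s$, and Theorem \ref{thm_grouped} identifies the limit.

For (ii), suppose that both converge after a reordering. Proposition \ref{prop_criterion}(ii), applied to $\sum L_n$, shows that $m_-=O(r)$ and that $\sum\ln\hat A_n$ has bounded partial sums. Then so has $\sum\ln A_n$, whence $m_+=O(r)$. This is a contradiction.

Part (iii) follows from \eqref{logs}, Proposition \ref{prop_abs} and Theorem \ref{thm_grouped}.
\end{proof}

\begin{remark}
The domain $\Omega$ cannot be enlarged in general. By Theorem \ref{thm_grouped}, $\mm$ is analytic for $\im s>0>\im q$. For $\im q>0$ it has poles at $s=1+\zeta_n(q)$, because no factor vanishes in $\im s>0$. Suppose that $\psi(z_0)=q_0<0$ with $\im z_0>0$, and that $\mm$ extends meromorphically to a neighbourhood of $(1+z_0,q_0)$. Its polar set contains $(1+z,\psi(z))$ for $z$ near $z_0$ with $\im\psi(z)>0$. Being an analytic set, it contains these points for all $z$ near $z_0$, including those with $\im\psi(z)<0$. This is impossible. For a symmetric process that is not compound Poisson, $\psi(\ii y)$ decreases from $0$ to $-\infty$, so the argument applies to every $q_0<0$.
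\end{remark}

\begin{remark}
Taking $f(w)=\ln(1-z/w)$ with $z\ne0$, the same proofs apply to the Wiener-Hopf factors. The first product in \eqref{WH} converges exactly when $m_+(r,q)=o(r)$, and the second exactly when $m_-(r,q)=o(r)$.
\end{remark}

\section{The exceptional set}\label{sec_exc}

Let $\mathcal E$ be the set of $q\in\Omega$ with $\limsup m(r,q)/r>0$. By Theorem \ref{thm_criterion}, this is the set where \eqref{HK} fails without grouping. It is symmetric about $\R$ and contains no real points. For $z,\zeta$ in the upper half-plane we write
\begin{equation}\label{Green}
\omega(z,\zeta):=\frac{\im z\;\im\zeta}{|z-\bar\zeta|^2},\qquad
g(z,\zeta):=\ln\Big|\frac{z-\bar\zeta}{z-\zeta}\Big|=-\frac12\ln\big(1-4\omega(z,\zeta)\big)\ge2\omega(z,\zeta).
\end{equation}

\subsection{Bounding the size of the exceptional set}

\begin{theorem}\label{thm_polar}
For every meromorphic process, $\mathcal E$ has logarithmic capacity zero. It even has zero Hausdorff measure for the gauge $(\ln\ln(1/t))^{-8}$.
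\end{theorem}

\begin{proof}
As in Nevanlinna's second main theorem, we control all values $q$ at once through $\psi'$. For integers $j\ge1$, $l\ge0$ consider the cell
\[
W_{j,l}:=\{e^{t+\ii\varphi}:\ l\le2^jt\le l+1,\ \ \pi2^{-j-1}\le\varphi\le\pi2^{-j}\},
\]
and call $j$ its level. The cells have uniformly bounded hyperbolic diameter in the upper half-plane. A cell $W$ of level $j$ contains a disc with some centre $z_W$ and radius $c2^{-j}|z_W|$. Let $\eta_j:=\exp(-2^j/j^3)$. We call $W$ {\it flat} if $|z|\le j^2$ and $|\psi(z)-\psi(z_W)|\le2\eta_j$ on $W$.

First we show that there are $O(j^6)$ flat cells of level $j$. The Nevanlinna representation gives $|F(z)|\le C|z+\ii|^2/\im z$. Hence $|\psi'(z)|\le C_0|z+\ii|^3/(\im z)^2$ for some $C_0\ge1$. For $0<y\le1$ the function $y^2\psi'(z)/(C_0(z+\ii)^3)$ is bounded by one in $\im z\ge y$. Apply Poisson's inequality to the logarithm of its modulus, at a fixed point $z_0$ with $\im z_0\ge2$ and $\psi'(z_0)\ne0$. This yields
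\[
\int_\R\ln^+\frac1{|\psi'(x+\ii y)|}\,\frac{\dd x}{1+x^2}\le C\ln(2/y).
\]
The integral of the left-hand side over $0<y<\pi j^22^{-j}$ is thus $O(j^32^{-j})$. This strip contains all flat cells of level $j$. In each of them, for large $j$, Cauchy's estimate gives $\ln|1/\psi'|\ge2^{j-1}/j^3$ on the concentric disc of half the radius. So each flat cell contributes at least $c2^{-j}j^{-3}$, and the count follows.

Now fix $q$ with $\im q>0$ and $\limsup m_+(r,q)/r>0$; constants may depend on $q$. We claim that, for infinitely many $j$, we have $|q-\psi(z_W)|\le\eta_j$ for some flat cell $W$ of level $j$.

For $\re z\ge0$, a factor of $\hat B(-z)$ with $\hat\theta_n\le\pi/4$ has modulus $\exp(O(\hat\theta_n))$. The moduli of the finitely many other factors tend to one as $z\to\infty$. By \eqref{Blaschke} and the identity $(\psi-\bar q)/(\psi-q)=1+(q-\bar q)/(\psi-q)$,
\begin{equation}\label{potential}
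\ln^+\frac1{|\psi(z)-q|}=\ln^+\frac1{|B(z)|}+O(1),\qquad\re z\ge0,\ z\to\infty .
\end{equation}
The first term on the right vanishes in the lower half-plane and equals $u(z):=\sum_ng(z,\zeta_n)$ in the upper one. Therefore
\[
2\pi m_+(r,q)=\sum_{j\ge1}u_j(r)+O(1),\qquad u_j(r):=\int_{\pi2^{-j-1}}^{\pi2^{-j}}u(re^{\ii\varphi})\,\dd\varphi .
\]

Let $W$ be a cell containing the arc in the definition of $u_j(r)$. For every $z\in W$ and every $\zeta$ in the upper half-plane,
\begin{equation}\label{Harnack}
\int_{\pi2^{-j-1}}^{\pi2^{-j}}g(re^{\ii\varphi},\zeta)\,\dd\varphi\le C2^{-j}\omega(z,\zeta).
\end{equation}
Indeed, $4\omega=\cosh^{-2}(d/2)$, where $d$ is the hyperbolic distance, so $\omega(\cdot,\zeta)$ varies on $W$ by a bounded factor. If $\zeta$ is at distance at least one from $W$, then $g\le C\omega$ on $W$. Otherwise $\omega\ge c$ on $W$, while $g\le C+\ln^+(2^{-j}/|\varphi-\arg\zeta|)$ on the arc. In both cases \eqref{Harnack} follows.

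The inequality $|z-\bar\zeta|^2\ge4|z||\zeta|\sin^2((\arg z+\arg\zeta)/2)$ gives $\omega(z,\zeta_n)\le C2^j\theta_n$ on $W$. Summing \eqref{Harnack} over the roots and using \eqref{Green}, we get
\[
u_j(r)\le C,\qquad\text{and}\qquad u\ge c2^ju_j(r)\ \text{ on }W .
\]
By the first bound, the terms with $j\le2\sqrt r$ contribute $O(\sqrt r)$ to $m_+(r,q)$. So for arbitrarily large $r$ there is $j>2\sqrt r$ with $u_j(r)\ge j^{-2}$. By the second bound and \eqref{potential}, $|\psi-q|\le\eta_j$ on the corresponding cell, once $r$ is large. This cell lies in $|z|\le2r\le j^2$, so it is flat. The claim is proved.

The case of $m_-$ and the case $\im q<0$ follow by symmetry. Thus there are $O(j^6)$ discs of radius $\eta_j$ for each $j$, such that every point of $\mathcal E$ lies in infinitely many of these discs. Since $\sum j^6(\ln\ln(1/\eta_j))^{-8}$ converges over large $j$, the Hausdorff measure vanishes. A compactly supported measure with bounded logarithmic potential gives mass at most $C/\ln(1/\eta_j)=Cj^32^{-j}$ to each disc. By the Borel-Cantelli lemma it does not charge the set of points covered infinitely often, so this set has capacity zero.
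\end{proof}

\subsection{Constructing processes for which the product diverges}

Let $\gamma(R)$ be the length of the longest open subinterval of $[R,2R]$ that contains no $\rho_n$.

\begin{theorem}\label{thm_example}
Suppose that
\begin{equation}\label{gaps}
\liminf_{R\to\infty}R^{-1}\ln\gamma(R)=-\infty .
\end{equation}
Take any $\hat\rho_n$, any summable $\hat a_n>0$ and any countable set $S\subset\C\setminus\R$. Then there are summable $a_n>0$ such that the compound Poisson process with L\'evy density \eqref{density} satisfies
\[
\limsup_{r\to\infty}m(r,q)/r=\infty
\]
for all $q$ in a dense $G_\delta$ subset of $\C\setminus\R$ containing $S$. For these $q$ and every $s\ne0,1$, formula \eqref{HK} diverges, however the $\zeta_n$ and the $\hat\zeta_n$ are ordered.
\end{theorem}

For a finite positive measure $\alpha$ on $\R$ put
\[
\psi_\alpha(z):=\int\frac z{x-z}\,\alpha(\dd x).
\]
The Laplace exponent in Theorem \ref{thm_example} is $\psi_\alpha$ with $\alpha=\sum a_n\delta_{\rho_n}+\sum\hat a_n\delta_{-\hat\rho_n}$. The next lemma creates a root of very high multiplicity by adding a small mass to $\alpha$. It obtains positive weights at prescribed nodes by duality, a method used for quadrature formulas in \cite{MNW}. We write $\|\cdot\|$ for total variation.

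\begin{lemma}\label{lem_multiple}
Given $q$ with $\im q>0$ and $A>0$, there are $\tau_0\in(0,1)$ and $C_1$ with the following property. Let $0<\tau<\tau_0$, let $M\ge2$ be an integer, and let $\alpha$ be a positive measure on $(-\infty,1/2]$ with $\|\alpha\|\le A$. Let $\Lambda$ be a finite set that meets every closed subinterval of $[2/3,4/3]$ of length $\tau/(8M^2)$. Then there is a positive measure $\beta$ on $\Lambda$, with $\|\beta\|\le C_1\tau$, such that $\psi_{\alpha+\beta}-q$ has a zero of order at least $M$ at $w=1+\ii\tau/M$.
\end{lemma}

\begin{proof}
Put $v=\im q$ and $y=\tau/M$. Parametrize $\R$ by $x=1-y\cot(t/2)$, $0<t<2\pi$, so that $(x-w)/(x-\bar w)=e^{\ii t}$ and $|x-w|=y/\sin(t/2)$. For a measure $\xi$ let $\xi^\circ$ be the image of the signed measure $xy|x-w|^{-2}\xi(\dd x)$ on the $t$-circle. Summing a geometric series, one checks that for $\im z>0$
\[
\psi_\xi(z)=\psi_\xi(w)+2\ii\sum_{j\ge1}\Big(\frac{z-w}{z-\bar w}\Big)^j\int e^{-\ii jt}\xi^\circ(\dd t),\qquad\im\psi_\xi(w)=\int\dd\xi^\circ .
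\]
Let $\mathcal T$ be the space of real trigonometric polynomials of degree less than $M$, and let $\langle\cdot\rangle$ be the mean over the circle. We need $\xi=\alpha+\beta$ to satisfy
\begin{equation}\label{quadrature}
\int T\,\dd\xi^\circ=v\langle T\rangle\qquad\text{for all }T\in\mathcal T,
\end{equation}
together with $\re\psi_\xi(w)=\re q$. Assume that $17\tau\le1/3$, and set $\Lambda'=\Lambda\cap[1-17\tau,1+17\tau]$.

{\it Step 1. If $\|\alpha_1^\circ\|\le v/(4M)$, there is a positive measure $\beta_1$ on $\Lambda'$ such that $\alpha_1+\beta_1$ satisfies \eqref{quadrature}.}
The points of $\Lambda'$ cut the circle into arcs of length at most $1/(4M)$. For the arc through $t=0$ this holds because the extreme points have $|x-1|\ge16\tau$. For the other arcs it holds because $\dd t/\dd x\le2/y$. If $T\in\mathcal T$ is non-negative on $\Lambda'$, then Bernstein's inequality in $L^1$ gives
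\[
\langle T^-\rangle\le\langle|T'|\rangle/(4M)\le\langle|T|\rangle/4,
\]
so $\langle T\rangle\ge\langle|T|\rangle/2$. Since $\max|T|\le2M\langle|T|\rangle$, we get $v\langle T\rangle-\int T\dd\alpha_1^\circ\ge0$. By Farkas' lemma this linear functional of $T$ is a non-negative combination of evaluations at points of $\Lambda'$. The combination defines $\beta_1^\circ$, and hence $\beta_1$.

{\it Step 2. Such a measure satisfies $\|\beta_1\|\le C_2v\tau$ and $|\re\psi_{\beta_1}(w)|\le C_2v$, with an absolute constant $C_2$.}
Testing \eqref{quadrature} with translates of the Fej\'er kernel shows that $\beta_1^\circ$ gives mass $O(v/M)$ to every arc of length $1/M$. On $\Lambda'$ we have $\sin(t/2)\ge1/(18M)$. Summing over such arcs,
\[
J:=\int\frac{\beta_1^\circ(\dd t)}{\sin^2(t/2)}=O(vM),\qquad\|\beta_1\|\le\tfrac32yJ=O(v\tau).
\]
Next, $\re\psi_{\beta_1}(w)=-\|\beta_1\|-\int\cot(t/2)\beta_1^\circ(\dd t)$. The conjugate Fej\'er kernel
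\[
2\sum_{j=1}^{M-1}\Big(1-\frac jM\Big)\sin jt=\cot\frac t2-\frac{\sin Mt}{2M\sin^2(t/2)}
\]
has mean zero and modulus at most $M$. Testing \eqref{quadrature} with it gives $|\int\cot(t/2)\beta_1^\circ(\dd t)|\le v/4+J/(2M)=O(v)$.

{\it Step 3. Adjusting the real part.}
Let $D=12(|q|+3A+C_2v)$ and $H=\max(1,16D/v)$. Take $\tau_0$ so small that also $H\tau_0\le1/12$ and $2A\tau_0\le v/8$. Choose $x_\pm\in\Lambda$ with $H\tau\le\pm(x_\pm-1)\le2H\tau$, and let $\chi_\pm$ be the atom of mass $DH\tau$ at $x_\pm$. Then
\[
\|\alpha^\circ\|\le2Ay\le\frac v{8M},\qquad\|\chi_\pm^\circ\|\le\frac{2D}{HM}\le\frac v{8M}.
\]
So Steps 1 and 2 apply to $\alpha_1=\alpha+\chi_\pm$ and produce measures $\beta_\pm$. Moreover $|\psi_\alpha(w)|\le3A$, and
\[
\pm\re\psi_{\chi_\pm}(w)\ge DH\tau\Big(\frac{x_\pm|x_\pm-1|}{|x_\pm-w|^2}-1\Big)\ge\frac D6-\frac D{12}=|q|+3A+C_2v .
\]
Thus both measures $\xi_\pm=\alpha+\chi_\pm+\beta_\pm$ satisfy \eqref{quadrature}, and $\re\psi_{\xi_-}(w)\le\re q\le\re\psi_{\xi_+}(w)$. A convex combination of them meets all the requirements, with $C_1=DH+C_2v$.
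\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_example}]
Enlarge $S$ so that it is dense. We work in the complete metric space of non-negative sequences $a=(a_n)\in\ell^1$. For $q\in S$ and $j\ge1$ let $U_{q,j}$ be the set of $a$ such that $m(r,q)>jr$ for some $r>j$. By Fatou's lemma $m(r,q)$ is lower semicontinuous in $(a,q)$, so $U_{q,j}$ is open. Let us show that it is dense. Since $m(r,\bar q)=m(r,q)$, we may take $\im q>0$.

Fix a finitely supported $a$, let $A=\sum(a_n+\hat a_n)$, and fix a small $\tau>0$. For large $R$ put $r=3R/2$ and $M=\lfloor(\tau/\gamma(R))^{1/2}\rfloor$. By \eqref{gaps}, $(\ln M)/r\to\infty$ along some sequence $R\to\infty$. Along this sequence Lemma \ref{lem_multiple} applies, after scaling by $1/r$, with $\Lambda=\{\rho_n/r\}\cap[2/3,4/3]$. It gives a non-negative sequence within distance $C_1\tau$ of $a$ for which $\psi-q$ has a zero of order at least $M$ at $rw$.

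For this $\psi$ and $\im z>0$ we have $\im F(z)\ge0$ and $|F(z)|\le(A+C_1)/\im z$. The function $(\psi(z)-q)/((z+\ii)(F(z)+\ii))$ is therefore bounded by $1+|q|$ in the upper half-plane. By Schwarz's lemma,
\[
\ln\frac1{|\psi(z)-q|}\ge Mg(z,rw)-\ln\big((1+|q|)\,|z+\ii|\,|F(z)+\ii|\big).
\]
By \eqref{Green}, $Mg(re^{\ii\varphi},rw)\ge c\tau/\varphi$ for $\tau/M\le\varphi\le1$. Integrating over these $\varphi$ gives
\[
m(r,q)\ge c\tau\ln M-C\ln r,
\]
with constants independent of $R$. This exceeds $jr$ for large $R$ in our sequence. As $\tau$ was arbitrarily small, $U_{q,j}$ is dense.

The sets $\{a:a_n>0\}$ are also open and dense. By Baire's theorem some strictly positive $a$ lies in every $U_{q,j}$. For this $a$, the set of non-real $q$ with $\limsup m(r,q)/r=\infty$ contains $S$, and it is a $G_\delta$ set by lower semicontinuity. The last assertion is Theorem \ref{thm_criterion}(ii).
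\end{proof}

\begin{corollary}\label{cor_sharp}
\mbox{}
\begin{itemize}
\item[(i)] Suppose that $\rho_{n+1}-\rho_n$ and $\hat\rho_{n+1}-\hat\rho_n$ are monotone in $n$. Then $\mathcal E$ is empty for every meromorphic process with these poles if and only if \eqref{growth} holds.
\item[(ii)] Let $b_n>0$ be non-decreasing, with $\liminf b_n/\ln n=0$. Then there is a meromorphic process with $\rho_n,\hat\rho_n\ge b_n$ for which $\mathcal E$ is dense in $\C$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Sufficiency is Theorem \ref{thm_criterion}(iii). If \eqref{growth} fails, we may assume, replacing $X$ by $-X$, that $\liminf\rho_n/\ln n=0$. The gaps must then be non-increasing, so $\gamma(\rho_n)\le\rho_n/(n-1)$. This implies \eqref{gaps}.

(ii) Put $n_0=0$ and $R_0=1$. Choose $n_i>2n_{i-1}+1$ so that $R_i:=\max(b_{n_i},3R_{i-1})\le(\ln n_i)/i$. Spread the points $\rho_n=\hat\rho_n$, $n_{i-1}<n\le n_i$, evenly over $[R_i,2R_i]$. Then $\rho_n\ge b_n$ and $\gamma(R_i)\le CR_i/n_i$, which implies \eqref{gaps}.
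\end{proof}

For example, the poles $\rho_n=\hat\rho_n=(\ln(n+1))^p$ guarantee \eqref{HK} on all of $\Omega$ exactly when $p\ge1$. We do not claim that \eqref{growth} is necessary for each irregularly spaced sequence of poles. For an individual process the exact condition is Theorem \ref{thm_criterion}(i).

\section{Application to Asian options}\label{sec_Asian}

We can now justify the inversion formula behind Algorithm 1 of \cite{HK}. The reduction to the Mellin transform goes back to \cite{CK}.

\begin{corollary}
Let $X$ be a meromorphic process with $\rho_1>1$. Take $q_0>\max(0,\psi(1))$ and $0<s_0<\zeta_1(q_0)-1$. For $t,K>0$,
\[
\E[(Z_t-K)^+]=\lim_{U\to\infty}\frac1{(2\pi\ii)^2}\int_{q_0-\ii U}^{q_0+\ii U}\int_{s_0+\ii\R}\frac{e^{qt}K^{-s}\mm(s+2,q)}{q\,s(s+1)}\,\dd s\,\dd q,
\]
where $\mm$ is the grouped product of Theorem \ref{thm_grouped}. The ungrouped product \eqref{HK} may be used for almost every $q$ on the contour, and for every $q$ if \eqref{growth} holds.
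\end{corollary}

\begin{proof}
By convexity $\psi<q_0$ on $[0,1]$, so $\zeta_1(q_0)>1$. Substitute $x=Z_t$ into
\[
(x-K)^+=\frac1{2\pi\ii}\int_{s_0+\ii\R}\frac{x^{s+1}K^{-s}}{s(s+1)}\,\dd s,
\]
and take the expectation and the Laplace transform in $t$. Theorem \ref{thm_grouped} justifies the use of Fubini's theorem and identifies the result. The function $t\mapsto\E[(Z_t-K)^+]$ is continuous and non-decreasing, so the Bromwich integral converges to it. The last assertion follows from Theorems \ref{thm_criterion} and \ref{thm_polar}.
\end{proof}

The theta-processes used in \cite{HK} have poles of order $n^2$. For them Theorem \ref{thm_criterion}(iii) shows that truncating \eqref{HK} after $N$ factors gives a relative error $o(N^{-2}\ln N)$, locally uniformly in $(s,q)\in\C\times\Omega$.

\end{document}
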